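\documentclass[aps,pre,preprint]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Provably Universal Construction of Complete Lyapunov Functions Using Convex Physics-Informed Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete Lyapunov function is a landscape that is flat on the chain recurrent set of a flow and decreases along all other trajectories. Such functions always exist, but the loss functions used to learn them are not known to produce one. We show that the recently proposed divergence-scale loss does not: for the van der Pol oscillator, no complete Lyapunov function minimizes it, whatever the weights. We then introduce a convex, data-free loss that works for every Lipschitz vector field on an $n$-dimensional box, including chaotic ones. At resolution $\eps$, its minimizer has bounded $H^s$ norm, is flat on the chain recurrent set, and decreases at a rate of at least $c\eps^{n+s}$ outside the $16\eps$-recurrent set. The exponent $n+s$ is optimal for $n\ge2$. Summing over resolutions and breaking ties gives a complete Lyapunov function with an explicit rate of decrease. At each resolution, convex training also yields a finite network with $O((\eps^{-1}\ln\eps^{-1})^n)$ parameters that obeys the Lyapunov inequality exactly at every point. It uses $O(\eps^{-n})$ values of the vector field, and no method can use fewer, up to a constant factor.
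\end{abstract}

\maketitle

\section{Introduction}

Potential landscapes summarize the long-time behavior of a nonlinear system in a single scalar function~\cite{Wang2015,FreidlinWentzell,Ao2004}. For a general flow, the appropriate object is Conley's complete Lyapunov function~\cite{Conley1978}. It is constant on each recurrent component, whether an equilibrium, a cycle, or a chaotic set, and it decreases strictly everywhere else. Smooth complete Lyapunov functions exist~\cite{BernardSuhr,FathiPageault,HafsteinSuhr}, and their derivative along the flow can be prescribed on compact sets of transient points~\cite{GieslHafsteinSuhr}; see Ref.~\cite{Bernardi2026} for a recent survey. These theorems do not say how fast a function of given smoothness can be made to decrease, or how much work is needed to find it.

Several computational approaches are available. Cell-mapping methods converge to the chain recurrent set and approximate Conley's function by piecewise constant functions~\cite{Kalies2005,BanKalies}, which do not satisfy a differential inequality. Giesl, Arg\'aez, Hafstein, and Wendland~\cite{Giesl2021} minimize a Hilbert-space functional under the Lyapunov inequality and prove that their discretizations converge. This is the closest precedent for our approach. Its limit is non-increasing along the flow, but is not shown to decrease strictly at every transient point. Semidefinite programs for almost Lyapunov functions approximate global attractors~\cite{Schlosser}. Approximation and verification theorems for neural Lyapunov functions cover the basin of a stable equilibrium~\cite{Liu2025,Liu2026}.

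Recently, Tu~\cite{Tu2026} proposed a universal construction of generalized Lyapunov functions (GLFs) by physics-informed neural networks (PINNs)~\cite{Raissi2019}. The loss combines the Lyapunov inequality with a weak condition on the Laplacian of the potential. The evidence is numerical and concerns nonchaotic systems in two and three dimensions. Two of the problems left open there are to determine when this loss selects a landscape of Conley's type, and to extend the construction to chaotic and high-dimensional systems.

In this work, we characterize when that loss selects such a landscape, and find that it fails to do so for the van der Pol oscillator (Proposition~\ref{prop:div}). We replace it by a convex loss that succeeds for every Lipschitz field and requires no knowledge of the recurrent set. This gives a quantitative form of Conley's theorem (Theorem~\ref{thm:main}) and a finite network that satisfies the Lyapunov inequality exactly (Theorem~\ref{thm:net}). Both the rate of decrease and the number of evaluations of the field are optimal in the worst case (Theorem~\ref{thm:lower}). To our knowledge, no earlier loss function has a guarantee of this kind. All results are analytical.

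\section{Generalized and Complete Lyapunov Functions}

Consider the system $\dot x=f(x)$ on the cube $D=[0,1]^n$. We assume that $f$ is defined on $\mathbb R^n$, with
\begin{equation}\label{eq:norm}
|f(x)|\le1,\qquad |f(x)-f(y)|\le|x-y|.
\end{equation}
Any Lipschitz field on a box takes this form after rescaling space and time and composing with the nearest-point projection onto the box. Trajectories may enter and leave $D$. We write $X_t$ for the flow and $D_r$ for the closed $r$-neighborhood of $D$. Following Ref.~\cite{Tu2026}, a $C^1$ function $\phi$ is a GLF if $\dot\phi=f\cdot\nabla\phi\le0$ on $D$.

Let $\Lambda$ be the set of points whose entire orbit lies in $D$. An $(\eta,T)$-chain is a sequence $x_0,\dots,x_k\in\Lambda$, $k\ge1$, with $|X_{t_i}(x_i)-x_{i+1}|\le\eta$ for some times $t_i\ge T$. Two points are chain equivalent if such chains join them in both directions for all $\eta,T>0$. The points equivalent to themselves form the compact chain recurrent set $\cR$, and the equivalence classes are its components. A GLF is \emph{complete} if~\cite{Conley1978,GieslHafsteinSuhr}
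\begin{enumerate}
\item[(i)] $\dot\phi<0$ on $D\setminus\cR$ and $\nabla\phi=0$ on $\cR$;
\item[(ii)] two points of $\cR$ have the same value of $\phi$ exactly when they lie in the same component;
\item[(iii)] $\phi(\cR)$ is nowhere dense.
\end{enumerate}

To measure recurrence at finite resolution, we perturb the vector field, as is customary in control theory~\cite{ColoniusKliemann}. An \emph{$\eps$-path} is a continuous, piecewise $C^1$ curve $\gamma$ on a compact time interval such that
\begin{equation}
\sup|\dot\gamma-f(\gamma)|<\eps,\qquad \sup\dist(\gamma,D)<\eps.
\end{equation}
Concatenations and sufficiently small translates of $\eps$-paths are $\eps$-paths. By Eq.~(\ref{eq:norm}), translation by any vector $a$ gives an $(\eps+|a|)$-path. Closed paths are required to have positive duration. The \emph{$\eps$-recurrent set} $\cR_\eps$ consists of the points of $D$ that lie on a closed $\eps$-path. The next two lemmas are standard in substance and are proved in Appendix~\ref{app:paths}.

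\begin{lemma}\label{lem:paths}
Two points of $D$ are chain equivalent if and only if they lie on a common closed $\eps$-path for every $\eps>0$. In particular, $\cR=\bigcap_\eps\cR_\eps$. Every neighborhood of $\cR$ contains all closed $\eps$-paths once $\eps$ is small enough.
\end{lemma}

\begin{lemma}\label{lem:robust}
Suppose that a $C^1$ function satisfies the robust Lyapunov inequality
\begin{equation}\label{eq:robust}
f\cdot\nabla\phi+\eps|\nabla\phi|\le0\quad\text{on }D_\eps.
\end{equation}
Then $\nabla\phi=0$ on $\cR$, $\phi$ is constant on each component, and $\phi(\cR)$ is finite.
\end{lemma}

By Lemma~\ref{lem:paths}, every $x\in D\setminus\cR$ has a positive \emph{transience margin}
\begin{equation}
r(x)=\sup\{\eps\in(0,1]:x\notin\cR_\eps\}.
\end{equation}
It is, up to the cutoff at $1$, the size of the smallest perturbations that can return $x$ to itself.

\section{Construction via Convex PINNs}

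Fix an integer $s>5n/2$. We work in the Sobolev space $H^s$ of real functions that are $2\pi$-periodic in each variable, with
\begin{equation}
\|\phi\|^2=\sum_{k\in\mathbb Z^n}(1+|k|^2)^s|\hat\phi_k|^2.
\end{equation}
This space embeds continuously in $C^{2n}$. For a network with sine and cosine features, $\|\phi\|^2$ is a weight-decay penalty. Periodicity is no restriction, because $D$ lies well inside one period. Throughout, $c$, $C$, and $\eps_0$ denote positive constants that depend only on $n$ and $s$, and $0<\eps\le\eps_0$.

Take a grid of closed cubic cells of diameter $\eps$, and keep the $N\le C\eps^{-n}$ cells that meet $D_\eps$. For a cell $B$ with center $x_B$, define the guaranteed dissipation
\begin{equation}\label{eq:mB}
m_B[\phi]=\min_{x\in B}\bigl\{-f(x_B)\cdot\nabla\phi(x)-2\eps|\nabla\phi(x)|\bigr\}.
\end{equation}
This functional is concave, and $|m_B[\phi]-m_B[\psi]|\le C\|\phi-\psi\|$. By Eq.~(\ref{eq:norm}),
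\begin{equation}\label{eq:cell}
f\cdot\nabla\phi+\eps|\nabla\phi|\le-m_B[\phi]\quad\text{on }B.
\end{equation}
Hence every member of the closed convex cone
\begin{equation}
\cG_\eps=\{\phi\in H^s:m_B[\phi]\ge0\text{ for all }B\}
\end{equation}
satisfies Eq.~(\ref{eq:robust}). Our loss is
\begin{equation}\label{eq:loss}
\cL_\eps[\phi]=\frac12\|\phi\|^2-\frac1N\sum_B\ln\left(1+\frac{m_B[\phi]}{\delta}\right),
\end{equation}
with $\cL_\eps=+\infty$ if some $m_B[\phi]\le-\delta$. We set
\begin{equation}\label{eq:delta}
\delta=\eps^q,\qquad q=(n+1)(2n+s+2)+3.
\end{equation}
The loss is strictly convex and coercive, and it involves $f$ only through the $N$ vectors $f(x_B)$.

The logarithm prevents the minimizer from neglecting any cell in which dissipation is possible. The shift $\delta$ keeps the loss finite in recurrent cells, where it is not possible. We borrow this device from proportionally fair allocation~\cite{EisenbergGale,Kelly} and from shifted barrier methods~\cite{Polyak}. Its effect is as follows.

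\begin{lemma}\label{lem:fair}
Let $V\subset H^s$ be convex with $0\in V$, and let $\phi\in V$ satisfy $\cL_\eps[\phi]\le\inf_V\cL_\eps+1/N$. Then $\|\phi\|\le3$. If $\psi\in V$ has $\|\psi\|\le1$ and $m_B[\psi]\ge-\delta$ in every cell, then in every cell
\begin{equation}\label{eq:fair}
\delta+m_B[\phi]\ge\frac{\delta+m_B[\psi]}{12N}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda_B=\delta+m_B[\phi]>0$, $\lambda'_B=\delta+m_B[\psi]\ge0$, and $\phi_t=(1-t)\phi+t\psi$. Concavity gives $\delta+m_B[\phi_t]\ge(1-t)\lambda_B+t\lambda_B'$. Therefore, for $0<t<1$,
\begin{equation}
-\frac1N\le\frac{\|\phi_t\|^2-\|\phi\|^2}{2}-\ln(1-t)-\frac1N\sum_B\ln\left(1+\frac{t\lambda_B'}{(1-t)\lambda_B}\right).
\end{equation}
The choice $\psi=0$, $t=1/2$ gives $\frac38\|\phi\|^2\le1+\ln2$, so $\|\phi\|\le3$. For general $\psi$, take $t=1/(N+1)$. Then $\|\phi_t\|^2-\|\phi\|^2\le1/N$ and $-\ln(1-t)\le1/N$, so
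\begin{equation}
\sum_B\ln\left(1+\frac{\lambda_B'}{N\lambda_B}\right)\le\frac52.
\end{equation}
All terms are nonnegative and $e^{5/2}-1<12$, which proves Eq.~(\ref{eq:fair}).
\end{proof}

We next need a comparison function for each transient point. We obtain it by smoothing a travel time of the perturbed dynamics, in the spirit of the construction of time functions~\cite{Hawking,BernardSuhr}. These functions appear only in the proofs and are never computed.

\begin{lemma}\label{lem:comp}
For every $x\in D$ and integer $M\ge1$, there is $\psi\in\cG_\eps$ with $\|\psi\|\le1$ and the following properties.
\begin{enumerate}
\item[(a)] If $x\notin\cR_{16\eps}$, then $m_B[\psi]\ge c\eps^s$ for all cells within distance $\eps$ of $x$.
\item[(b)] If $x\in\cR$ and no $16\eps$-path leads from $x$ to $y\in D$, then $\psi(x)\ne\psi(y)$.
\item[(c)] Deleting the Fourier modes with $|k|_\infty>6\sqrt n\,M/\eps$ changes $\psi$ by at most $e^{-M}$ in norm.
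\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the open ball of radius $4\eps$ about $x$. Let $u(y)$ be the supremum of $\min(T,2)$ over all $4\eps$-paths from $U$ to $y$, where $T\ge0$ is the duration. Set $u(y)=0$ if there is no such path. Small translations show that $u$ is lower semicontinuous, hence measurable. It vanishes outside $D_{4\eps}$. By concatenation, it is non-decreasing along $4\eps$-paths.

We claim that if no $16\eps$-path of positive duration leads from $x$ to $y\in D$, then $u\le1$ on the open ball of radius $4\eps$ about $y$. Otherwise some $4\eps$-path $\gamma$ of duration $T>1$ leads from $U$ to that ball. The curve
\begin{equation}
\gamma(t)+(1-t/T)\,[x-\gamma(0)]+(t/T)\,[y-\gamma(T)]
\end{equation}
differs from $\gamma$ by less than $4\eps$ in position and $8\eps$ in velocity. It is thus a $16\eps$-path from $x$ to $y$, a contradiction.

Let $\rho_0$ be a fixed smooth probability density, rescaled to have support in the ball of radius $\eps/2$. Let $\omega$ be the uniform density on the centered cube of half-side $\eps/(2\sqrt nM)$. The density $\rho=\rho_0*\omega^{*M}$ is supported in the ball of radius $\eps$. Since $0\le u\le2$, the periodic extension of $\rho_0*u$ has norm at most $C\eps^{-s}$. Moreover, $|\hat\omega|\le1$, and $|\hat\omega(k)|\le1/3$ for the modes in (c). Hence
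\begin{equation}
\psi=-c\,\eps^s\rho*u
\end{equation}
satisfies $\|\psi\|\le1$ and (c) for a suitable $c$.

Take $y\in B$, $|z|\le\eps$, and a vector $v$ with $|v-f(x_B)|\le2\eps$. For $0\le t\le\eps/5$, the segment $y-z+tv$ is a $4\eps$-path. Thus $u(y-z+tv)\ge u(y-z)$. Integrating against $\rho(z)$ and letting $t\to0$ gives $-v\cdot\nabla\psi(y)\ge0$. Minimizing over $v$ and $y$ gives $m_B[\psi]\ge0$.

In case (a), the claim gives $u\le1$ on $U$, and $y-z\in U$ for the cells in question. Every point of $U$ is reached by a path of zero duration. Concatenation therefore gives the stronger inequality $u(y-z+tv)\ge u(y-z)+t$, and so $m_B[\psi]\ge c\eps^s$.

In case (b), translates of a closed $\eps$-path through $x$, traversed repeatedly, show that $u=2$ within distance $\eps$ of $x$. The claim gives $u\le1$ within distance $\eps$ of $y$. Hence $\psi(x)<\psi(y)$.
\end{proof}

\section{Results}

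We first examine the loss of Ref.~\cite{Tu2026}. We then establish the guarantees for Eq.~(\ref{eq:loss}), show that they are optimal, and specialize them to limit cycles and chaotic attractors.

\subsection{Divergence-scale loss}

In the limit of dense uniform sampling of a bounded domain $\Omega$, the loss of Ref.~\cite{Tu2026} is
\begin{equation}\label{eq:tu}
w_p\left\langle\mathrm{ReLU}\left(\nabla\phi\cdot\frac{f}{|f|}\right)\right\rangle+w_0\phi(x_0)^2+w_d\left\langle\left[\frac{\nabla^2\phi+\nabla\cdot f}{1+|\nabla\cdot f|}\right]^2\right\rangle,
\end{equation}
where the brackets denote averages over $\Omega$ and the weights are positive. In this subsection, $f$ is smooth on $\overline\Omega$, and we do not impose Eq.~(\ref{eq:norm}).

\begin{proposition}\label{prop:div}
Let $\phi\in C^1(\Omega)$ have finite loss, with $\phi(x_0)=0$ and $\dot\phi<0$ almost everywhere. Then $\phi$ minimizes Eq.~(\ref{eq:tu}), locally or globally, if and only if
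\begin{equation}\label{eq:poisson}
\nabla^2\phi=-\nabla\cdot f\quad\text{in }\Omega.
\end{equation}
In that case, $\nabla\cdot f\le0$ at every point of every asymptotically stable periodic orbit in $\Omega$.
\end{proposition}

\begin{proof}
If Eq.~(\ref{eq:poisson}) holds, the loss is zero. Conversely, replace $\phi$ by $\phi+t\eta$, where $\eta$ is smooth on $\mathbb R^n$ and $\eta(x_0)=0$. The first integrand is $O(t)$ and is supported where $0<-\dot\phi/|f|\le|t|\sup_\Omega|\nabla\eta|$. The volume of this set tends to zero, so the first term is $o(t)$. The second term does not change. Minimality therefore requires
\begin{equation}
\left\langle\frac{\nabla^2\phi+\nabla\cdot f}{(1+|\nabla\cdot f|)^2}\,\nabla^2\eta\right\rangle=0.
\end{equation}
Newtonian potentials allow $\nabla^2\eta$ to be any smooth function with compact support in $\Omega$. This proves Eq.~(\ref{eq:poisson}), and $\phi$ is then smooth by Weyl's lemma.

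A GLF is constant on a periodic orbit. If the orbit is asymptotically stable, nearby trajectories converge to it, so each of its points is a local minimum of $\phi$. There $-\nabla\cdot f=\nabla^2\phi\ge0$.
\end{proof}

The exact solution of Ref.~\cite{Tu2026} for the Hopf normal form does satisfy Eq.~(\ref{eq:poisson}). For the van der Pol oscillator $\dot x=y$, $\dot y=-x+\mu(1-x^2)y$, however, the stable cycle crosses $x=0$, where $\nabla\cdot f=\mu>0$. The recurrent set consists of this cycle and the origin and has zero area. Consequently, \emph{for every $\mu>0$, all weights, and every $\Omega$ containing the cycle, no complete Lyapunov function minimizes Eq.~(\ref{eq:tu})}. Any minimizer either increases somewhere along the flow or fails to decrease on a set of positive area. This statement concerns the loss itself, and is compatible with the useful approximate landscapes obtained by finite training in Ref.~\cite{Tu2026}.

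\subsection{Arbitrary Lipschitz flows}

Let $\phi_\eps$ be the unique minimizer of $\cL_\eps$ on $\cG_\eps$, and put $\eps_j=2^{-j}\eps_0$. A unique minimizer may assign equal values to components related by a symmetry, so we add a term that breaks ties. Enumerate by $i=1,2,\dots$ all pairs $(j,p)$, where $j\ge1$ and $p$ is a trigonometric polynomial with rational coefficients and $\|p\|\le1$. Let $\chi_i$ be the point of $\cG_{\eps_j}$ nearest to $p$. With independent $\xi_i$ uniform on $[0,1]$, define
\begin{equation}\label{eq:Phi}
\Phi=\sum_{j\ge1}\frac{\phi_{\eps_j}}{j^2}+\sum_{i\ge1}2^{-i}\xi_i\chi_i.
\end{equation}

\begin{theorem}\label{thm:main}
Let $f$ be any field satisfying Eq.~(\ref{eq:norm}).
\begin{enumerate}
\item[(a)] The minimizer $\phi_\eps$ is a GLF with $\|\phi_\eps\|\le3$. Its gradient vanishes on $\cR$, it is constant on each component, and
\begin{equation}\label{eq:rate}
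\dot\phi_\eps\le-c\,\eps^{n+s}\quad\text{on }D\setminus\cR_{16\eps}.
\end{equation}
\item[(b)] With probability one, $\Phi$ is a complete Lyapunov function. It satisfies $\|\Phi\|\le6$ and
\begin{equation}\label{eq:ratePhi}
\dot\Phi(x)\le-c\,\frac{r(x)^{n+s}}{\ln^2[2/r(x)]}\quad\text{for all }x\in D\setminus\cR.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{lem:fair} with $V=\cG_\eps$ and the function $\psi$ of Lemma~\ref{lem:comp}. In a cell containing $x\in D\setminus\cR_{16\eps}$, we obtain $m_B[\phi_\eps]\ge c\eps^s/N-\delta$. Since $N\le C\eps^{-n}$ and $q>n+s$, Eq.~(\ref{eq:cell}) gives Eq.~(\ref{eq:rate}). The statements about $\cR$ follow from Lemma~\ref{lem:robust}.

(b) Projection onto a closed convex cone is nonexpansive and fixes $0$, so $\|\chi_i\|\le1$. Thus Eq.~(\ref{eq:Phi}) converges in $H^s$, hence in $C^{2n}$, and $\|\Phi\|\le\pi^2/2+1<6$. Each term is a GLF, has zero gradient on $\cR$, and is constant on components. The same is therefore true of $\Phi$.

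For $x\notin\cR$, take the least $j\ge1$ with $16\eps_j<r(x)$. Then $x\notin\cR_{16\eps_j}$, $\eps_j\ge c\,r(x)$, and $j\le C\ln[2/r(x)]$. The $j$th term alone gives Eq.~(\ref{eq:ratePhi}).

Sard's theorem states that the critical values of a real $C^d$ function on $\mathbb R^d$ have measure zero~\cite{Sard}. It shows that the compact set $\Phi(\cR)$ is nowhere dense.

It remains to separate the components, for which we use a prevalence argument~\cite{HuntSauerYorke}. Let $x,y\in\cR$ lie in different components. By Lemma~\ref{lem:paths}, for some $j$ there is no $16\eps_j$-path between them in at least one direction. By Lemma~\ref{lem:comp}(b), some element of the unit ball of $\cG_{\eps_j}$ takes different values at $x$ and $y$. The $\chi_i$ include a dense subset of this ball, so $\chi_i(x)\ne\chi_i(y)$ for some $i$.

Now fix $i$ and all coefficients except $\xi_i$, and write $\Phi=\Psi+2^{-i}\xi_i\chi_i$. The numbers $\Psi(x)-\Psi(y)$ with $x,y\in\cR$ are critical values of a $C^{2n}$ function on $\mathbb R^{2n}$, so they form a null set. By Lemma~\ref{lem:robust}, $\chi_i(x)-\chi_i(y)$ takes only finitely many values on $\cR\times\cR$. Hence, for almost every $\xi_i$, $\Phi$ separates all pairs in $\cR$ that $\chi_i$ separates. Fubini's theorem and a countable union over $i$ finish the proof.
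\end{proof}

Randomness is used only to give distinct values to distinct components. The number of components may be uncountable.

\subsection{Finite networks}

A finite smooth approximation of a GLF need not be a GLF, because the Lyapunov inequality has no slack on $\cR$. We overcome this in two stages. First, we minimize Eq.~(\ref{eq:loss}) over finitely many Fourier features, allowing violations of order $\delta$, and smooth the result to obtain a trigonometric polynomial $\bar\theta$. Second, we apply a non-decreasing activation $g$ that is flat at all values of $\bar\theta$ where a violation can occur. Adding $n+1$ randomly shifted copies restores strict decrease:
\begin{equation}\label{eq:net}
\phi(x)=\sum_{i=0}^{n}g\bigl(\bar\theta(x+a_i)\bigr).
\end{equation}
The function $g$ is a linear term plus a finite combination of squared ReLU units. Thus Eq.~(\ref{eq:net}) is a $C^1$ network with two hidden layers.

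\begin{theorem}\label{thm:net}
For any field satisfying Eq.~(\ref{eq:norm}), the procedure in Appendix~\ref{app:net} produces a network of the form (\ref{eq:net}) with $O((\eps^{-1}\ln\eps^{-1})^n)$ parameters and $|\nabla\phi|\le C$. It evaluates $f$ at $O(\eps^{-n})$ points and solves one convex program. For fixed $n$ and $s$, its number of real-arithmetic operations is polynomial in $1/\eps$. The network has the following properties.
\begin{enumerate}
\item[(a)] For every choice of the shifts, $\dot\phi\le0$ at every point of $D$, $\nabla\phi=0$ on $\cR$, and $\phi$ is constant on each component.
\item[(b)] With probability at least $1-\eps$, $\dot\phi\le-c\,\eps^{n+s}$ at every point of $D\setminus\cR_{16\eps}$.
\end{enumerate}
\end{theorem}

In particular, with this probability,
\begin{equation}\label{eq:sandwich}
\cR\subset\{x\in D:\dot\phi(x)=0\}\subset\cR_{16\eps}.
\end{equation}
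The guarantee holds between collocation points as well, so no separate verification step is needed.

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
Consider the class of fields satisfying Eq.~(\ref{eq:norm}).
\begin{enumerate}
\item[(a)] Suppose that a method queries values of $f$ and, for each field in the class, returns with probability greater than $1/2$ a function with $\dot\phi<0$ on $D\setminus\cR_{16\eps}$. Then it needs at least $c\eps^{-n}$ queries in the worst case. Any encoding of such functions for the whole class needs at least $c\eps^{-n}$ bits.
\item[(b)] If $n\ge2$, then for each $\eps\le\eps_0$ the class contains a smooth field for which every $\phi\in H^s$ obeys
\begin{equation}
\inf_{D\setminus\cR_{16\eps}}(-\dot\phi)\le C\,\eps^{n+s}\|\phi\|.
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) matches the number of evaluations in Theorem~\ref{thm:net}. It also shows that the curse of dimensionality cannot be avoided without further assumptions on $f$. Part (b) matches Eq.~(\ref{eq:rate}) up to a constant. The field in (b) drives a trajectory through a labyrinth of channels of width comparable to $\eps$. The passage takes a time of order $\eps^{-n}$, and early and late channels are interleaved. A landscape must therefore oscillate strongly on the scale $\eps$, which costs a factor $\eps^{-s}$ in norm. The proofs are given in Appendix~\ref{app:lower}.

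\subsection{Limit cycles and chaotic attractors}

Theorems~\ref{thm:main} and~\ref{thm:net} make no assumption on the dynamics. They apply to all the examples of Ref.~\cite{Tu2026} and to chaotic systems such as the Lorenz equations.

In many cases the margin $r(x)$ can be replaced by a distance. Suppose that $\cR$ is a finite, nonempty union of disjoint compact sets, each exponentially attracting or repelling. By this we mean that each such set $A$ has a time $T\neq0$ with
\begin{equation}
\dist(X_T(y),A)\le\tfrac12\dist(y,A)
\end{equation}
for all $y$ near $A$. By Lemma~\ref{lem:paths}, a closed $\eps$-path with small $\eps$ stays near a single $A$. Let $d$ be its largest distance from $A$. Gronwall's inequality gives $d\le d/2+\eps e^{|T|}$. Hence, with constants depending on $f$, the set $\cR_\eps$ lies within $C_f\eps$ of $\cR$ for small $\eps$, and
\begin{equation}
r(x)\ge c_f\dist(x,\cR).
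\end{equation}
Equation~(\ref{eq:sandwich}) then locates $\cR$ with error $O(\eps)$. Equation~(\ref{eq:ratePhi}) bounds the rate of decrease from below by a power of the distance to $\cR$, up to the logarithm.

The hypothesis holds for the stable focus, the Hopf normal form, and the van der Pol oscillator in a box containing the recurrent set in its interior. It also allows uniformly hyperbolic chaotic attractors. In particular, Eq.~(\ref{eq:Phi}) gives a complete Lyapunov function for the van der Pol oscillator at every $\mu>0$.

\section{Conclusion}

We have given a physics-informed construction of Lyapunov landscapes that provably works for every Lipschitz flow on a box. The robust Lyapunov inequality makes the landscape flat on the chain recurrent set, and the logarithmic reward forces it to decrease at the transient points visible at the chosen resolution. The resulting rate has the optimal exponent for $n\ge2$. At each resolution, a finite network satisfies the Lyapunov inequality exactly and uses an optimal number of evaluations of the field.

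The construction serves a different purpose from that of Ref.~\cite{Tu2026}. The divergence-scale loss recovers the physical potential of a gradient flow as an exact minimizer, whereas our landscape is not meant to equal a physical potential or a quasi-potential. Compared with cell-mapping methods~\cite{Kalies2005,BanKalies}, which already approximate $\cR$, it adds a differentiable landscape with a pointwise inequality and a guaranteed rate.

Several questions remain. The polynomial running time in Theorem~\ref{thm:net} has a large exponent, and we have not tested the method numerically, so its practical efficiency is open. We also do not know whether the logarithms in Eq.~(\ref{eq:ratePhi}) and in the network size can be removed. Finally, Theorem~\ref{thm:lower} shows that progress in high dimensions must use additional structure, such as sparse coupling or a low-dimensional attractor.

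\appendix

\section{Proofs of Lemmas~\ref{lem:paths} and~\ref{lem:robust}}\label{app:paths}

\emph{Lemma~\ref{lem:paths}.} Replace each step of an $(\eta,1)$-chain by the curve
\begin{equation}
X_t(x_i)+(t/t_i)\,[x_{i+1}-X_{t_i}(x_i)],\qquad 0\le t\le t_i.
\end{equation}
This gives a $3\eta$-path. Hence chain equivalent points lie on a common closed $\eps$-path for every $\eps$.

Conversely, let $\gamma_k$ be closed $\eps_k$-paths with $\eps_k\to0$, extended periodically in time. Along a subsequence, their images converge in the Hausdorff metric to a compact set $Z\subset D$. Gronwall's inequality gives
\begin{equation}
|\gamma_k(t+\tau)-X_\tau(\gamma_k(t))|\le\eps_ke^{|\tau|}.
\end{equation}
Thus $Z$ is invariant, and $Z\subset\Lambda$. Given $x,y\in Z$ and $T>0$, follow $\gamma_k$ from a point nearest to $x$ to a point nearest to $y$, adding full turns until the duration exceeds $T$. Cut this path into pieces with durations in $[T,2T]$. Replace the endpoints by $x$ and $y$, and the other cut points by nearest points of $Z$. The result is a chain whose jumps tend to zero as $k\to\infty$. Therefore $Z$ lies in one component of $\cR$. This proves the converse. It also proves the last assertion, since otherwise some such $Z$ would contain a point outside $\cR$.

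\emph{Lemma~\ref{lem:robust}.} Along an $\eps$-path, there is $\eps'<\eps$ such that $\frac{d}{dt}\phi(\gamma)\le-(\eps-\eps')|\nabla\phi(\gamma)|$. On a closed path the left side integrates to zero, so $\nabla\phi$ vanishes along it and $\phi$ is constant. Lemma~\ref{lem:paths} gives the first two assertions. Each $x\in\cR$ lies on a closed $(\eps/2)$-path. Its translates show that $\nabla\phi=0$ on the open ball of radius $\eps/2$ about $x$. Finitely many such balls cover $\cR$, so $\phi(\cR)$ is finite.

\section{Proof of Theorem~\ref{thm:net}}\label{app:net}

\emph{Step 1: convex training.} Put $M=\lceil2\ln(1/\delta)\rceil$, and let $V$ be the space of trigonometric polynomials with $|k|_\infty\le6\sqrt n\,M/\eps$. In Eq.~(\ref{eq:mB}), take the minimum over a $\delta$-dense grid in $B$. This requires no further values of $f$. Lemma~\ref{lem:fair} still holds, because it uses only concavity and $m_B[0]=0$. The lower bounds in Lemma~\ref{lem:comp} also persist.

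Choose $\theta\in V$ whose loss is within $1/N$ of the minimum over $V$. The loss is at most $1$ on a ball of radius $c\delta$ about $0$ and is at least $-C\ln(1/\delta)$ everywhere. By convexity, the admissible $\theta$ include a ball whose radius is a fixed power of $\eps$. They all lie in the ball of radius $3$. The dimension of $V$ and the number of grid points are polynomial in $1/\eps$, so the ellipsoid method~\cite{GLS} finds such a $\theta$ in polynomially many operations.

By Lemma~\ref{lem:comp}(c), projecting a comparison function onto $V$ changes each $m_B$ by at most $Ce^{-M}\le\delta$. Lemma~\ref{lem:fair} therefore applies to the projection. Since $\|\theta\|\le3$, the first and second derivatives of $\theta$ are bounded by $C$, and passing from the grid to the whole cell costs at most $C\delta$. With $\beta=c\eps^{n+s}$, we obtain
\begin{equation}\label{eq:theta}
f\cdot\nabla\theta+\eps|\nabla\theta|\le
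\begin{cases}
C\delta&\text{on }D_\eps,\\
-\beta&\text{within distance $\eps$ of }D\setminus\cR_{16\eps}.
\end{cases}
\end{equation}

\emph{Step 2: smoothing.} Put $h=\eps/(4\sqrt n)$. Let $\kappa$ be the probability density proportional to $e^{-M|z|_1/h}$ on the cube $|z|_\infty\le h$ and zero outside it. Define
\begin{equation}
\bar\theta=\kappa*\theta\in V,\qquad W=\kappa*|\nabla\theta|\ge|\nabla\bar\theta|.
\end{equation}
Computing $\bar\theta$ only requires multiplying each Fourier coefficient by an explicit factor. The support of $\kappa$ lies in the ball of radius $\eps/4$. Averaging Eq.~(\ref{eq:theta}) and using Eq.~(\ref{eq:norm}) gives
\begin{equation}\label{eq:thetabar}
f\cdot\nabla\bar\theta+\frac\eps2|\nabla\bar\theta|\le
\begin{cases}
C\delta-\eps W/4&\text{on }D_{3\eps/4},\\
-\beta&\text{within distance $3\eps/4$ of }D\setminus\cR_{16\eps}.
\end{cases}
\end{equation}

Let $|a|_1\le h/M$. If $z$ lies in the cube, then $\kappa(z+a)\le e\,\kappa(z)$. If it does not, then $\kappa(z+a)\le C(M/h)^ne^{-M}$. The integral of $\kappa(z+a)$ over points of the second kind is at most $CM^ne^{-M}\le C\delta$. Hence, for every $y$,
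\begin{equation}\label{eq:harnack}
W(y+a)\le e\,W(y)+C\delta.
\end{equation}

\emph{Step 3: activation.} Choose a grid $Y$ with $|Y|\le C(M/\eps)^n$ such that every point of $D_\eps$ is within $\ell^1$ distance $h/M$ of $Y$. Suppose that the left side of Eq.~(\ref{eq:thetabar}) is positive at $y\in D_{3\eps/4}$. Then $W(y)\le C\delta/\eps$. By Eq.~(\ref{eq:harnack}), $|\nabla\bar\theta|\le C\delta/\eps$ on the segment from $y$ to a nearest point of $Y$. Consequently,
\begin{equation}
\dist\bigl(\bar\theta(y),\bar\theta(Y)\bigr)\le C\delta\le w,\qquad w=\delta/\eps.
\end{equation}
Define $g$ by $g(0)=0$ and
\begin{equation}
g'(t)=\min\left\{1,\ \mathrm{ReLU}\left(\frac{\dist(t,\bar\theta(Y))}{w}-1\right)\right\}.
\end{equation}
The derivative is continuous and piecewise linear with $O(|Y|)$ breakpoints. Thus $g$ is an affine function plus $O(|Y|)$ squared ReLU units. Since $g'\ge0$, and $g'(\bar\theta)=0$ wherever the left side of Eq.~(\ref{eq:thetabar}) is positive, $G=g\circ\bar\theta$ satisfies
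\begin{equation}
f\cdot\nabla G+\frac\eps2|\nabla G|\le0\quad\text{on }D_{3\eps/4}.
\end{equation}

Take $a_0,\dots,a_n$ independent and uniform in the ball of radius $\eps/4$. Every function $G(x+a_i)$ satisfies Eq.~(\ref{eq:robust}) with $\eps/4$ in place of $\eps$, and so does their sum $\phi$. Lemma~\ref{lem:robust} proves (a). The bound on $\nabla\phi$ follows from $0\le g'\le1$. The parameter count is $O(\dim V+|Y|)=O((M/\eps)^n)$.

\emph{Step 4: strict decrease.} Fix $x\in D\setminus\cR_{16\eps}$. Equation~(\ref{eq:thetabar}) gives
\begin{equation}\label{eq:chord}
f(x)\cdot\nabla\bar\theta(x+a)\le-\beta\quad\text{for }|a|\le\eps/4.
\end{equation}
Since each summand of $\phi$ is a GLF, $\dot\phi(x)\le-\beta$ as soon as $g'(\bar\theta(x+a_i))=1$ for one $i$.

Let $S$ be the closed $3w$-neighborhood of $\bar\theta(Y)$. Its length is at most $6w|Y|$. By Eq.~(\ref{eq:chord}) and $|f|\le1$, the function $a\mapsto\bar\theta(x+a)$ is monotone, with slope at least $\beta$ in magnitude, along each chord of the ball parallel to $f(x)$. Integrating over these chords and using $|Y|\le C\eps^{-n-1}$ gives
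\begin{equation}
\Pr\bigl[\bar\theta(x+a_i)\in S\bigr]\le\frac{Cw|Y|}{\eps\beta}\le Cw\,\eps^{-(2n+s+2)}.
\end{equation}
Choose a $cw$-dense subset of $D\setminus\cR_{16\eps}$ with at most $Cw^{-n}$ points, where $c\sup|\nabla\bar\theta|\le1$. The probability that all $n+1$ values $\bar\theta(x+a_i)$ lie in $S$ for some point $x$ of this subset is at most
\begin{equation}
Cw^{-n}\bigl(w\,\eps^{-(2n+s+2)}\bigr)^{n+1}=C\eps^2\le\eps,
\end{equation}
by Eq.~(\ref{eq:delta}). Outside this event, every $x\in D\setminus\cR_{16\eps}$ has an index $i$ for which $\bar\theta(x+a_i)$ is at distance at least $2w$ from $\bar\theta(Y)$. There $g'=1$, which proves (b).

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\emph{Part (a).} Put $\ell=32\eps$, and place $J\ge c\eps^{-n}$ disjoint balls of radius $2\ell$ in $D$, with centers $p_j$. Given signs $\sigma_j=\pm1$, define
\begin{equation}
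f(x)=\sigma_j\bigl(\ell-\bigl|\,|x-p_j|-\ell\,\bigr|\bigr)\frac{x-p_j}{|x-p_j|}
\end{equation}
in the $j$th ball, with $f(p_j)=0$, and set $f=0$ elsewhere. These fields satisfy Eq.~(\ref{eq:norm}).

On the sphere $|x-p_j|=\ell$, the radial velocity of every $16\eps$-path has sign $\sigma_j$. No closed $16\eps$-path can therefore meet the sphere. If $\dot\phi<0$ on $D\setminus\cR_{16\eps}$, the radial derivative of $\phi$ on the sphere has sign $-\sigma_j$. Thus $\phi$ determines all the signs, and at least $J$ bits are needed. A method making fewer than $J$ queries leaves some ball unsampled. For uniformly random signs, it succeeds with probability at most $1/2$.

\emph{Part (b), Step 1: the labyrinth.} Let $m$ be a large multiple of $4$. We define two disjoint self-avoiding paths in the planar lattice. For $k=0,\dots,m/4-1$, they contain the pieces
\begin{align}
P:&\quad(4k,1)\to(4k,m)\to(4k+3,m)\to(4k+3,1),\\
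Q:&\quad(4k+1,1)\to(4k+1,m-1)\to(4k+2,m-1)\to(4k+2,1).
\end{align}
Consecutive pieces of $P$ are joined by a unit step at height $1$. Consecutive pieces of $Q$ are joined through $(4k+2,0)$ and $(4k+5,0)$. The starting points of $P$ and $Q$ are adjacent, and so are their endpoints.

Place copies of $P$ and $Q$ in each layer indexed by $\{0,\dots,m\}^{n-2}$; for $n=2$ there is one layer. Order the layers so that consecutive ones are adjacent. Traverse the copies of $P$ in this order, alternately forward and backward, with unit steps between layers. Then step across to $Q$ and return through its copies in reverse order. Extend the two free ends by rays in the direction $-e_2$. Finally, round every corner with a fixed smooth arc lying within distance $1/4$ of the corner and inside the convex hull of its two edges. Call the resulting embedded curve $\Gamma$.

A \emph{row} consists of $s+1$ lattice points in $\{0,\dots,m\}^n$ with consecutive even first coordinates, a common second coordinate in $\{2,\dots,m-2\}$, and a common layer. Its points lie on $\Gamma$, alternately on copies of $P$ and $Q$. Call a row \emph{good} if its $P$-points belong to the first half of the vertical runs in the $P$-part of $\Gamma$. There are at least $cm^n$ good rows. In a good row, every $P$-point precedes every $Q$-point by an arclength of at least $cm^n$.

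\emph{Step 2: the field.} The curve $\Gamma$ is built from finitely many local patterns. It therefore has a tubular neighborhood of radius $r_0\le1$ depending only on $n$, with uniformly bounded geometry. In this tube, let $\nu$ be the displacement from the nearest point of $\Gamma$, and let $\sigma$ and $\tau$ be the arclength and unit tangent at that point. Put $F=\tau-\nu$ for $|\nu|\le r_0/2$, and cut $F$ off smoothly inside the tube. For small $r_0$, on $|\nu|\le r_0/2$ we have
\begin{equation}\label{eq:tube}
F\cdot\nabla|\nu|^2=-2|\nu|^2,\qquad F\cdot\nabla\sigma\ge\tfrac12,\qquad|\nabla\sigma|\le2.
\end{equation}

Set $f(x)=b\ell F(x/\ell)$, with $b=b(n)>0$ so small that Eq.~(\ref{eq:norm}) holds for $\ell\le1$. Choose $\ell=64\eps/(br_0)$, and let $m$ be the largest multiple of $4$ with $m\ell\le1$. In the variable $x/\ell$, a $16\eps$-path has velocity $b(F+v)$ with $|v|<r_0/4$. By Eq.~(\ref{eq:tube}), it cannot leave the tube $|\nu|\le r_0/2$, and $\sigma$ increases strictly inside that tube. Hence $\ell\Gamma$ is disjoint from $\cR_{16\eps}$. Moreover, $\ell\Gamma$ is a trajectory along which $\dot\sigma=b$.

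\emph{Step 3: the estimate.} Suppose that $\dot\phi\le-\beta<0$ on $D\setminus\cR_{16\eps}$, and put $\tilde\phi(y)=\phi(\ell y)$. The arcs of $\ell\Gamma$ between the rescaled points of a row lie in $D$. Along a good row, the successive differences of $\tilde\phi$ therefore alternate in sign and have magnitude at least $c\beta m^n$. Its $s$th finite difference along the row has at least the same magnitude.

This finite difference annihilates polynomials of degree less than $s$. Since $s>n/2$, it is a bounded linear functional on $H^s$ of a cube of side $2s$ centered on the row. The Bramble--Hilbert lemma~\cite{BrambleHilbert} bounds any such functional by a constant times the $L^2$ norm of the derivatives of order $s$. The cubes have bounded overlap, so summing over good rows gives
\begin{equation}
m^n(\beta m^n)^2\le C\int_{\text{cubes}}|\nabla^s\tilde\phi|^2\le C\ell^{2s-n}\|\phi\|^2.
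\end{equation}
Since $m\ge c/\ell$ and $\ell\le C\eps$, we conclude that $\beta\le C\eps^{n+s}\|\phi\|$.

\end{document}
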